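# Pick interpolation of every matrix size in de Branges–Rovnyak spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu characterized the de Branges–Rovnyak spaces $\mathcal H(b)$ in which Pick's theorem holds for all matrix sizes at once. We treat each size separately. We give an exact criterion for every size, and a finite-order version of Chu's condition which is always necessary and nearly sufficient when $|b'(0)|$ is small. Chu's theorem is the limiting case. We show that the hierarchy of matrix Pick properties is strict at every level, already for quadratic $b$, and we determine the thresholds for quadratics.

## 1. Known and new results

Let $k$ be a positive kernel on the unit disc $\mathbb D$. *Data of size $s\times t$* are finite lists $(z_i,\xi_i,\eta_i)$, where $z_i\in\mathbb D$ (repetitions allowed) and $\xi_i\in\mathbb C^s$, $\eta_i\in\mathbb C^t$ are rows. The data are *positive for $k$* if
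$$[(\xi_i\xi_j^*-\eta_i\eta_j^*)\,k(z_i,z_j)]\ge0.$$
We say that $k$ has property $P_{s,t}$ if all positive data admit a contractive $s\times t$ multiplier $\Phi$ with $\xi_i\Phi(z_i)=\eta_i$. We write $P_{\infty,t}$ if this holds for every $s$.

Thus $P_{1,1}$ is the scalar Pick property and $P_{1,t}$ is the usual $1\times t$ Pick property. In general, $P_{s,t}$ implies the usual $s\times t$ Pick property, which implies $P_{1,t}$. The complete Pick property is the usual property for all $s,t$.

For holomorphic $b:\mathbb D\to\mathbb D$, the space $\mathcal H(b)$ has kernel $(1-b(z)\overline{b(w)})/(1-z\bar w)$. Composing $b$ on the left with a disc automorphism only rescales the kernel, so we may normalize $b(0)=0$ and $a:=b'(0)\ge0$. If $a>0$, there is a unique germ $\psi(u)=\sum\psi_ju^j$ with
$$b(z)=z\,\psi(b(z)),\qquad \psi_0=a.$$

### Previous results

**Chu's theorem** ([4], in the form given in [3]). *For nonconstant normalized $b$, the space $\mathcal H(b)$ has the complete Pick property if and only if $a>0$ and $\psi$ extends holomorphically to $\mathbb D$ with $|\psi|\le1$.*

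Sautel [11] extended this to the Drury–Arveson space. Ahmed, Das and Panja [3] extended it to a large class of base kernels and to row-valued symbols. Luo and Zhu [8] treated sub-Bergman spaces, and Sau [10] characterized de Branges–Rovnyak kernels with a complete Pick factor. Luo and Rydhe [7] proved the complete Pick property for spaces invariant under both shifts whose forward shift is concave.

All of these results concern the complete property. For general kernels the scalar property is known to be weaker, by examples of Quiggin [9] and Serra [12]; I claim no novelty for that fact. I know of no earlier work deciding whether the two properties differ for $\mathcal H(b)$, or giving a version of Chu's theorem at a fixed size.

### New results

Put
$$Q_\lambda f(z)=\frac{f(z)-f(\lambda)}{z-\lambda},\qquad b_\lambda(z)=\frac{(1-\bar\lambda z)\,Q_\lambda b(z)}{1-\overline{b(\lambda)}\,b(z)}.$$
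So $b_\lambda$ is the Schur transform of $b$ at $\lambda$. Let $\mathcal T_{s,t}$ be the set of diagonalizable matrices $T$, of any size, with spectrum in $\mathbb D$ and such that $I-TT^*$ has at most $s$ positive and at most $t$ negative eigenvalues. Let $\mathcal T_t=\bigcup_s\mathcal T_{s,t}$.

**Theorem A (exact criterion).** *$\mathcal H(b)$ has $P_{s,t}$ if and only if, for all $T\in\mathcal T_{s,t}$ and $\lambda\in\mathbb D$,*
$$\|b(T)\|\le1\ \Longrightarrow\ \|b_\lambda(T)\|\le1.$$

Let $\Psi_t=[\psi_{i-j}]_{i,j=0}^t$ be the lower triangular Toeplitz matrix of $\psi$, and write $L=\log(1/a)$.

**Theorem B (Chu's theorem at finite order).** *Let $b$ be nonconstant and normalized, and let $t\ge1$.*

1. *If $\mathcal H(b)$ has $P_{1,t}$, then $b$ is univalent and*
$$\|\Psi_t\|\le1,\qquad |\psi_{t+j}|\le(4/3)^t(a/4)^{-j}\quad(j\ge1).$$
2. *For each $\rho\in(0,1)$ there are $K,a_0>0$, depending only on $t$ and $\rho$, such that $\mathcal H(b)$ has $P_{\infty,t}$ whenever $0<a\le a_0$ and*
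$$\|\Psi_t\|\le\rho,\qquad |\psi_{t+j}|\le L^{-1}(KaL)^{-j}\quad(j\ge1).$$

*For $t=1$, the tail bound in (2) is optimal up to the value of $K$.*

The next theorem needs no smallness assumption on $a$.

**Theorem C (stability).** *Let $c:\mathbb D\to\mathbb D$ be nonconstant and holomorphic, with $c=z\,\chi(c)$ for some $\chi\in H^\infty$, $\|\chi\|_\infty<1$. For every $t\ge1$ and $\alpha>1/2$ there is $\varepsilon>0$ such that $\mathcal H(b)$ has $P_{\infty,t}$ whenever*
$$\sum_{n\ge0}|\hat b(n)-\hat c(n)|\,e^{n^\alpha}\le\varepsilon.$$
*In particular, $P_{\infty,t}$ can hold although $b^{-1}$ extends analytically across no point of $\partial b(\mathbb D)$.*

**Theorem D (quadratics).** *Let $b=az+\varepsilon z^2$ with $a>0$ and $a+|\varepsilon|\le1$. Let $\mathsf C_n$ denote the Catalan numbers. Fix $t$ and $\theta\in(0,1)$. There is an absolute constant $c_0>0$ such that the following holds for all sufficiently small $a$.*

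| | $P_{\infty,t}$ holds if | $P_{1,t}$ fails if |
|---|---|---|
| $t=1$ | $\lvert\varepsilon\rvert\le c_0\,a/L$ | $\lvert\varepsilon\rvert\ge3a/L$ |
| $t\ge2$ | $\mathsf C_{t-1}\lvert\varepsilon\rvert^t\le\theta a^{2t-1}$ | $\mathsf C_{t-1}\lvert\varepsilon\rvert^t>a^{2t-1}$ |

For comparison, Chu's condition for small $a$ is $|\varepsilon|\le a^2/4$. By Theorem D, for small $a$ the symbol
$$b(z)=az+a^{2-2/(2t+1)}z^2$$
gives a space with the $s\times t$ Pick property for every $s$, but without the $1\times(t+1)$ property. Rotation-invariant examples also exist.

**Theorem E.** *For each $t\ge1$ and all sufficiently small $a>0$, the weighted Hardy space with kernel*
$$\frac{1-a^2z\bar w-a^{2t+2}(z\bar w)^{t+2}}{1-z\bar w}$$
*has $P_{\infty,t}$ but not $P_{1,t+1}$.*

Theorem A is exact for all $b$. The explicit conditions in Theorem B leave a logarithmic gap, and I do not obtain an exact coefficient criterion for finite $t$.

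## 2. Proof of Theorem A

Write
$$k^\lambda(z,w)=k(z,w)-\frac{k(z,\lambda)k(\lambda,w)}{k(\lambda,\lambda)}.$$
The first lemma is the standard one-point extension argument (see [1, 2]), in tangential form.

**Lemma 1.** *A kernel $k$ with positive diagonal has $P_{s,t}$ if and only if all $s\times t$ data positive for $k$ are positive for every $k^\lambda$.*

*Proof.* Decompose orthogonally $k_{z_i}=k^\lambda_{z_i}+\alpha_ik_\lambda/\|k_\lambda\|$. Put
$$Ax=\sum x_ik^\lambda_{z_i}\otimes\xi_i^*,\qquad A_0x=\sum x_i\alpha_i\xi_i^*,$$
and define $A',A_0'$ in the same way with $\eta_i$ in place of $\xi_i$. The data enlarged by the $s$ row conditions $\Phi(\lambda)=W$ are positive exactly when
$$\|A_0'x+W^*y\|^2\le\|Ax\|^2-\|A'x\|^2+\|A_0x+y\|^2\quad\text{for all }x,y.\tag{1}$$
If an interpolant exists, take $W=\Phi(\lambda)$ and $y=-A_0x$. Then $\|A'x\|\le\|Ax\|$, which is positivity for $k^\lambda$.

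Conversely, suppose the data are positive for both $k$ and $k^\lambda$. The right side of (1) is then the square of a Hilbert seminorm, for which $(x,0)\mapsto A_0'x$ is contractive. Extend this map contractively to all $(x,y)$, using an orthogonal projection in the quotient by the null space. This produces $W$ satisfying (1).

Positivity of the enlarged data forces $\|W\|\le1$, and forces $\xi_iW=\eta_i$ if $\lambda=z_i$. By iteration we can assign values on any finite set while keeping positivity. Tychonoff's theorem gives an interpolating $\Phi$ on $\mathbb D$ with $(I-\Phi(z)\Phi(w)^*)k(z,w)\succeq0$. ∎

For use in Theorem E we allow a holomorphic row $B$ of finite length, with $\|B(z)\|<1$ on $\mathbb D$. Set
$$q(z,w)=1-B(z)B(w)^*,\qquad k=\frac{q}{1-z\bar w}.$$
Fix $\lambda$, and put $\beta=B(\lambda)$, $m_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$ and
$$D_\lambda(z,w)=Q_\lambda B(z)\,(I-\beta^*\beta)^{-1}\,Q_\lambda B(w)^*.$$
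Expanding in $B-\beta$ gives
$$\frac{q(z,\lambda)q(\lambda,w)}{q(\lambda,\lambda)}=q(z,w)+(z-\lambda)\overline{(w-\lambda)}\,D_\lambda(z,w).$$
Consequently
$$k^\lambda=m_\lambda(z)\overline{m_\lambda(w)}\,\frac{q_\lambda}{1-z\bar w},\qquad q_\lambda:=q-(1-|\lambda|^2)(1-z\bar w)D_\lambda.\tag{2}$$
For scalar $B=b$,
$$q_\lambda=\frac{(1-\bar\beta b(z))(1-\beta\overline{b(w)})}{1-|\beta|^2}\,\bigl(1-b_\lambda(z)\overline{b_\lambda(w)}\bigr).$$

For $f=\sum f_{mn}z^m\bar w^n$ write $f(T)=\sum f_{mn}T^mT^{*n}$. In the scalar case, $q(T)\ge0$ means $\|b(T)\|\le1$, and $q_\lambda(T)\ge0$ means $\|b_\lambda(T)\|\le1$.

Call $T$ *accessible* if it is joined to a contraction by a continuous path in $\{T\in\mathcal T_{s,t}:q(T)\ge0\}$. Theorem A is contained in the following statement.

**Proposition 2.** *The following are equivalent.*

1. *$k$ has $P_{s,t}$.*
2. *$q_\lambda(T)\ge0$ for all $\lambda$ and all $T\in\mathcal T_{s,t}$ with $q(T)\ge0$.*
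3. *$q_\lambda(T)\ge0$ for all $\lambda$ and all accessible $T\in\mathcal T_{s,t}$.*

*Proof.* If $T=S^{-1}\operatorname{diag}(z_i)S$ and $G=SS^*$, then
$$Sf(T)S^*=[f(z_i,z_j)G_{ij}].\tag{3}$$

(1)⇒(2). By (3) and the definition of $\mathcal T_{s,t}$, we can write $(1-z_i\bar z_j)G_{ij}=\xi_i\xi_j^*-\eta_i\eta_j^*$ with data of size $s\times t$. These data are positive for $k$ because $q(T)\ge0$. Lemma 1 and (2) give $q_\lambda(T)\ge0$ for $\lambda\notin\{z_i\}$, and continuity gives it for all $\lambda$.

(2)⇒(3) is trivial.

(3)⇒(1). Take data positive for $k$. A linear relation among the $\xi_i$ at a common node is, by positivity, also satisfied by the $\eta_i$. So we may assume that the $\xi_i$ at each node are independent. Put
$$G_\theta=\left[\frac{\xi_i\xi_j^*-\theta\,\eta_i\eta_j^*}{1-z_i\bar z_j}\right]=(1-\theta)G_0+\theta G_1.$$
Then $G_0>0$. Also $G_1\ge0$ by the Schur product theorem, since $1/q=\sum_n(B(z)B(w)^*)^n$ is a positive kernel. For $0\le\theta<1$ define
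$$T_\theta=G_\theta^{-1/2}\operatorname{diag}(z_i)\,G_\theta^{1/2}.$$
By (3), $T_\theta\in\mathcal T_{s,t}$, $q(T_\theta)\ge0$, and $T_0$ is a contraction. Thus every $T_\theta$ is accessible, and $[q_\lambda(z_i,z_j)(G_\theta)_{ij}]\ge0$. Let $\theta\to1$ and use (2). The data are positive for $k^\lambda$, so Lemma 1 applies. ∎

## 3. Proof of Theorem B(1)

The next lemma is the necessity argument of the McCullough–Quiggin theorem (see [1, 6]), with the ranks recorded.

**Lemma 3.** *If a nonvanishing kernel $k$ has $P_{1,t}$, then $k^\lambda/k$ is positive semidefinite on any $t+1$ points, for every $\lambda$.*

*Proof.* Suppose that on $n\le t+1$ points we have $1/k(z_i,z_j)=\xi_i\bar\xi_j-\eta_i\eta_j^*$ with $\xi_i\in\mathbb C$ and $\eta_i\in\mathbb C^{n-1}$. This is trivially possible for $n=1$. The Pick matrix of these data has all entries $1$. By Lemma 1, $k^\lambda/k$ is positive on the $n$ points.

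Since $k^\lambda/k$ vanishes when either variable equals $\lambda$, it is positive of rank at most $n$ on $z_1,\dots,z_n,\lambda$. The identity
$$\frac1{k(z,w)}=\frac{k(\lambda,\lambda)}{k(z,\lambda)k(\lambda,w)}\left(1-\frac{k^\lambda(z,w)}{k(z,w)}\right)$$
gives the required representation on these $n+1$ points. Induction completes the proof. ∎

Now let $\mathcal H(b)$ have $P_{1,t}$, and put $g=b/z$. Taking $\lambda=0$ and dividing by $z\bar w$, we find that
$$\frac{1-g(z)\overline{g(w)}}{1-b(z)\overline{b(w)}}$$
is positive on any $t+1$ points (by continuity if one of them is $0$).

If $b(z_1)=b(z_2)$, testing on the vector $(1,-1)$ gives $g(z_1)=g(z_2)$. So $b$ takes each nonzero value at most once. By the open mapping theorem, $b$ is univalent.

Hence $\psi=g\circ b^{-1}$ is holomorphic on $b(\mathbb D)$, and all its classical Pick matrices of size $t+1$ are positive. Apply Pick's theorem at $t+1$ points tending to $u\in b(\mathbb D)$, and then Montel's theorem. We obtain a function in the unit ball of $H^\infty$ with the same derivatives as $\psi$ at $u$ up to order $t$.

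At $u=0$ this gives $\|\Psi_t\|\le1$. By Koebe's theorem, $b(\mathbb D)$ contains the disc $|u|<a/4$, and there
$$|\psi^{(t)}(u)|/t!\le(1-|u|)^{-t}\le(4/3)^t.$$
Cauchy's estimate gives $\binom{t+j}{t}|\psi_{t+j}|\le(4/3)^t(a/4)^{-j}$. ∎

If this holds for all $t$, Schur's theorem shows that $\psi$ lies in the unit ball of $H^\infty$. This is the necessity half of Chu's theorem.

## 4. A resolvent estimate

Let $\nu_j(A)$ be the $j$-th largest singular value of $A$, taken to be $0$ if $j$ exceeds the size of $A$. Every $T\in\mathcal T_t$ has $\nu_{t+1}(T)\le1$.

The next lemma is what separates finite $t$ from $t=\infty$. It uses the classical method of perturbation determinants [5]. Its bounds do not depend on the size of the matrix.

**Lemma 4.** *Let $A$ have spectral radius at most $1$, $\nu_{t+1}(A)\le1$ and $\|A\|\le M$. Put $\Lambda(x)=1+xM/(1-x)$. For $|\zeta|\le x<y<1$,*
$$\|(I-\zeta A)^{-1}\|\le\frac{2}{1-x}\,\Lambda(x)^t\,\Lambda(y)^{2tx/(y-x)}.\tag{4}$$

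*Proof.* By the singular value decomposition, $A=A_0+UV$, where $\|A_0\|\le1$, $U$ has $t$ columns, $\|U\|\le M$ and $\|V\|\le1$. With $W=\zeta(I-\zeta A_0)^{-1}U$ we have
$$I-\zeta A=(I-\zeta A_0)(I-WV),\qquad 1+\|W\|\le\Lambda(|\zeta|).$$
The function
$$\Delta(\zeta)=\det(I_t-VW)=\frac{\det(I-\zeta A)}{\det(I-\zeta A_0)}$$
is holomorphic and zero-free in $\mathbb D$. It satisfies $\Delta(0)=1$ and $|\Delta(\zeta)|\le\Lambda(|\zeta|)^t$. Harnack's inequality for $t\log\Lambda(y)-\log|\Delta|$ on the disc of radius $y$ gives
$$|\Delta(\zeta)|^{-1}\le\Lambda(y)^{2tx/(y-x)}.$$
Finally, $(I-WV)^{-1}=I+W(I_t-VW)^{-1}V$, and the adjugate of $I_t-VW$ has norm at most $\Lambda(x)^{t-1}$. Hence $\|(I-WV)^{-1}\|\le2\Lambda(x)^t/|\Delta(\zeta)|$, and (4) follows. ∎

We need two consequences. First, take $x=1-2d$ and $y=1-d$ with $d=1/(4\sqrt n)$. Cauchy's estimate gives
$$\|A^n\|\le\exp\bigl(C_{t,M}\sqrt n\,\log(n+1)\bigr)\qquad(n\ge1).\tag{5}$$

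Second, suppose $\|Y\|\le2$, and suppose that $\nu_{t+1}(Y)$ and the spectral radius of $Y$ are at most $\sigma\le e^{-4}$. Put $R=\sigma\log(1/\sigma)$. For $f$ holomorphic near $\{|v|\le R\}$,
$$\|f(Y)\|\le C_tR^{-t}\max_{|v|\le R}|f(v)|.\tag{6}$$
Indeed, apply (4) with $A=Y/\sigma$, $M=2/\sigma$, $x=\sigma/R\le1/4$ and $y=1/2$. Then $\Lambda(x)\le4/R$ and $\Lambda(y)^{2tx/(y-x)}\le\sigma^{-16tx}=e^{16t}$. Cauchy's formula on $|v|=R$ gives (6).

## 5. A perturbation principle

Let $\chi\in H^\infty$ with $\|\chi\|_\infty\le\rho\le1$ and $\chi(0)\ne0$. For $|z|<1/\rho$, Rouché's theorem shows that $u-z\chi(u)$ has exactly one zero $c(z)$ in $\mathbb D$, and that it is simple. So $c$ is holomorphic and $|c(z)|\le\rho|z|$. Also $\chi(c(z))\ne0$ and $z=c(z)/\chi(c(z))$, so $c$ is univalent.

For $\lambda\in\mathbb D$ define
$$\Gamma_\lambda(u)=\chi(u)\,\frac{u-c(\lambda)}{u-\lambda\chi(u)}.$$
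The fraction is holomorphic on $\mathbb D$. Substitution and the maximum principle give
$$Q_\lambda c=\Gamma_\lambda\circ c,\qquad|\Gamma_\lambda|\le\frac{2|\chi|}{1-\rho|\lambda|}.\tag{7}$$

Put $d=1-|\lambda|^2$. For $\beta\in\mathbb D$ let
$$F_{\lambda,\beta}(u)=\frac{d\,\Gamma_\lambda(u)-\bar\lambda(u-\beta)}{1-\bar\beta u}.$$
Almost everywhere on $|u|=1$, with $\gamma=\Gamma_\lambda(u)/(u-\beta)$,
$$|F_{\lambda,\beta}|^2=|d\gamma-\bar\lambda|^2=1-d\,\bigl(|1+\lambda\gamma|^2-|\gamma|^2\bigr).\tag{8}$$
When $\beta=c(\lambda)$, we have
$$|1+\lambda\gamma|^2-|\gamma|^2=\frac{1-|\chi|^2}{|u-\lambda\chi|^2}\ge\frac{1-\rho}{2}.\tag{9}$$
Since $1-\bar\lambda z=d-\bar\lambda(z-\lambda)$, every symbol $b$ satisfies
$$b_\lambda=\frac{d\,Q_\lambda b-\bar\lambda(b-\beta)}{1-\bar\beta b},\qquad\beta=b(\lambda).\tag{10}$$

In particular $c_\lambda=F_{\lambda,c(\lambda)}\circ c$ with $\|F_{\lambda,c(\lambda)}\|_\infty\le1$. By von Neumann's inequality and Theorem A, $\mathcal H(c)$ has every property $P_{s,t}$. This is the sufficiency half of Chu's theorem.

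When $\rho<1$, there is room to perturb in (9). For a matrix $T$ with spectrum in $\mathbb D$, put
$$N(T)=\sup\{\|f(c(T))\|:f\in H^\infty,\ \|f\|_\infty\le1\}.$$
By Cauchy's formula, $N$ is continuous in $T$.

**Proposition 5.** *Given $\rho<1<\kappa$, there is $\delta=\delta(\rho,\kappa)>0$ with the following property. Let $\chi,c$ be as above and let $\|b-c\|_\infty\le\delta$. Suppose that every $T\in\mathcal T_t$ with $N(T)\le\kappa$ satisfies*
$$\|f(b(T))-f(c(T))\|\le\delta\|f\|_\infty\quad(f\in H^\infty),\tag{11}$$
$$\|(Q_\lambda(b-c))(T)\|\le\delta\quad(\lambda\in\mathbb D).\tag{12}$$
*Then $\mathcal H(b)$ has $P_{\infty,t}$.*

*Proof.* Take $\delta<\min(\kappa-1,(1-\rho)/2)$. Let $T$ be accessible, and consider a path witnessing this. At the initial contraction, $N\le1$ by von Neumann's inequality. At any point $T'$ of the path with $N(T')\le\kappa$, inequality (11) and von Neumann's inequality for $b(T')$ give $N(T')\le1+\delta<\kappa$. By continuity, $N<\kappa$ along the whole path. So (11) and (12) hold for $T$.

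Let $X=b(T)$ and $\beta=b(\lambda)$. By (7), (11) and (12),
$$\|(Q_\lambda b)(T)-\Gamma_\lambda(X)\|\le C_\rho\delta.$$
Since $\|X\|\le1$ and $|\beta|\le(1+\rho)/2$, identity (10) gives
$$\|b_\lambda(T)-F_{\lambda,\beta}(X)\|\le C_\rho\,d\,\delta.$$

Replacing $c(\lambda)$ by $\beta$ changes the left side of (9) by at most $C_\rho\delta$. For small $\delta$, (8) therefore gives $\|F_{\lambda,\beta}\|_\infty\le1-d(1-\rho)/8$. By von Neumann's inequality,
$$\|b_\lambda(T)\|\le1-d\left(\frac{1-\rho}{8}-C_\rho\delta\right)\le1$$
once $\delta$ is small, uniformly in $\lambda$. Proposition 2 completes the proof. ∎

Both applications use the following observation. Let $T\in\mathcal T_t$ and $Y=c(T)$. Then $Y=T\chi(Y)$, and $T$ is contractive on a subspace of codimension at most $t$. The preimage $\mathcal N$ of this subspace under $\chi(Y)$ satisfies
$$\operatorname{codim}\mathcal N\le t,\qquad\|Yx\|\le\|\chi(Y)x\|\quad(x\in\mathcal N).\tag{13}$$

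## 6. Proof of Theorem B(2)

Constants $C$ depend only on $t$ and $\rho$. We first choose $K$ large and then $a_0$ small. Optimality is proved in Section 8.

By the Carathéodory–Fejér theorem, there is $\chi\in H^\infty$ with $\|\chi\|_\infty\le\rho$ and $\psi-\chi=O(u^{t+1})$. Let $c$ be associated with $\chi$ as in Section 5. Write $\chi=a+u\,\omega(u)$, so that $\|\omega\|_\infty\le\rho+a$.

Fix $\kappa\in(1,2)$ and $\rho'$ with $\kappa\rho<\rho'<1$. For small $a$ we have $\kappa\|\omega\|_\infty\le\rho'$. Put
$$\sigma=\frac{a}{1-\rho'},\qquad R=\sigma\log(1/\sigma).$$
Then $a\le\sigma\le R\le CaL$. From $|c|\le a+\rho'|c|$ we get $|c|\le\sigma$ on $\mathbb D$.

**Step 1: $b$ as a function of $c$.** We sum the tails of $\psi$ and $\chi$, using that the coefficients of $\chi$ are bounded by $1$. For large $K$ and small $a$, the series of $\psi$ converges near $\{|u|\le3R\}$, and there
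$$|\psi-\chi|\le\frac{CR^t}{KL}+CR^{t+1}\le\frac{CR^t}{KL}.$$
For $|v|\le2R$ and $|u-v|\le R$, consider
$$u\chi(v)-v\psi(u)=a(u-v)+uv\,(\omega(v)-\omega(u))-v\,(\psi-\chi)(u).$$
For small $a$, the second term has modulus at most $CR^2|u-v|\le\frac a2|u-v|$. The third has modulus at most $CaR^t/K$, which is less than $aR/2$ for large $K$.

By Rouché's theorem there is a unique zero $u=v+E(v)$ in $|u-v|<R$, and it is simple. Thus $E$ is holomorphic and $E(0)=0$. The same bounds and Cauchy's estimate give
$$|E|\le CR^t/K\ \text{ on }|v|\le2R,\qquad|E'|\le CR^{t-1}/K\ \text{ on }|v|\le R.\tag{14}$$

The function $u=c+E\circ c$ vanishes at $0$ and solves $u=z\psi(u)$. By uniqueness in the implicit function theorem it equals $b$ near $0$. Hence
$$b=c+E\circ c\quad\text{on }\mathbb D,\qquad\|b-c\|_\infty\le C/K.$$

**Step 2: matrix estimates.** Let $T\in\mathcal T_t$ with $N(T)\le\kappa$, and put $Y=c(T)$. Then $\|Y\|\le2$ and $\|\omega(Y)\|\le\rho'$. By (13),
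$$\|Yx\|\le a\|x\|+\rho'\|Yx\|\qquad(x\in\mathcal N),$$
so $\nu_{t+1}(Y)\le\sigma$. The spectral radius of $Y$ is also at most $\sigma$. Hence (6) applies.

For $f\in H^\infty$ and $|v|\le R$, (14) gives $|f(v+E(v))-f(v)|\le C\|f\|_\infty R^t/K$. By (6),
$$\|f(b(T))-f(c(T))\|\le C\|f\|_\infty/K.$$

Next, (7) gives
$$Q_\lambda(b-c)=\bigl(\Gamma_\lambda\cdot Q_{c(\lambda)}E\bigr)\circ c.$$
On $|v|\le R$ we have $|\Gamma_\lambda|\le C|\chi|\le CR$ and $|Q_{c(\lambda)}E|\le CR^{t-1}/K$. By (6),
$$\|(Q_\lambda(b-c))(T)\|\le C/K.$$
For large $K$, Proposition 5 applies. ∎

## 7. Proof of Theorem C

Let $\rho=\|\chi\|_\infty$ and fix $\kappa\in(1,1/\rho)$. Since $c$ is nonconstant, $\chi(0)\ne0$, so $c$ is univalent on $|z|<1/\rho$. Thus $c(\overline{\mathbb D})$ is a closed Jordan domain, and $\Omega=\mathbb C\setminus c(\overline{\mathbb D})$ is connected.

Consider all $T\in\mathcal T_t$ with $N(T)\le\kappa$, and put $Y=c(T)$. All bounds below are uniform over this family.

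**Step 1: $(Y-u)^{-1}$ is bounded on compact subsets of $\Omega$.** Let $x\in\mathcal N$ be a unit vector. If $|u|>\kappa\rho$, then (13) gives
$$\|(Y-u)x\|\ge|u|-\kappa\rho.$$

If $u\in\Omega\cap\mathbb D$, then $|u|>|\chi(u)|$, since otherwise $u=c(u/\chi(u))\in c(\overline{\mathbb D})$. We have $\chi(Y)-\chi(u)=(Q_u\chi)(Y)(Y-u)$ and $\|Q_u\chi\|_\infty\le2/(1-|u|)$. So (13) gives
$$|u|-\|(Y-u)x\|\le\|Yx\|\le|\chi(u)|+\frac{2\kappa}{1-|u|}\|(Y-u)x\|.$$

These two cases cover $\Omega$. Hence for each compact $\mathcal K\subset\Omega$ there is $m>0$ such that, for $u\in\mathcal K$,
$$\|(Y-u)x\|\ge m\|x\|\quad(x\in\mathcal N),\qquad\operatorname{dist}(u,c(\overline{\mathbb D}))\ge m.$$
Thus $A=m(Y-u)^{-1}$ has spectral radius at most $1$ and $\nu_{t+1}(A)\le1$. Moreover,
$$(Y-u')^{-1}=\Bigl(I-\frac{u'-u}{m}A\Bigr)^{-1}(Y-u)^{-1}.$$
By Lemma 4, a uniform resolvent bound at $u\in\mathcal K$ yields one on the disc $|u'-u|\le m/4$.

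At $u=\kappa+1$ the resolvent has norm at most $1$, because $\|Y\|\le\kappa$. Enlarge $\mathcal K$ to a connected compact subset of $\Omega$ containing $\kappa+1$. Finitely many steps of length at most $m/4$ then prove the claim.

**Step 2: conclusion.** Fix $r\in(1,1/\rho)$. Then
$$T=\frac1{2\pi i}\int_{c(\{|z|=r\})}c^{-1}(u)\,(u-Y)^{-1}\,du,$$
so $\|T\|\le M$ uniformly. By (5), $\sum_{j\le n}\|T^j\|\le Ce^{n^\alpha}$. Since $Q_\lambda z^n=\sum_{j<n}\lambda^{n-1-j}z^j$, we obtain
$$\|b(T)-Y\|\le C\varepsilon,\qquad\|(Q_\lambda(b-c))(T)\|\le C\varepsilon.$$

Fix $\rho_1\in(\rho,1)$. For small $\varepsilon$, the spectra of $Y$ and $b(T)$ lie in $|u|<\rho_1$. By Step 1 and the resolvent identity, their resolvents differ by at most $C\varepsilon$ on $|u|=\rho_1$. Cauchy's formula gives (11) with $C\varepsilon$ in place of $\delta$. Also $\|b-c\|_\infty\le\varepsilon$. So Proposition 5 applies for small $\varepsilon$.

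For the last assertion, take $\chi=1/2$, $\alpha=2/3$ and
$$b(z)=\frac z2+\varepsilon'\sum_{n\ge1}\exp(-2^{3n/4})\,z^{2^n}$$
with small $\varepsilon'>0$. Then $\mathcal H(b)$ has $P_{\infty,t}$, and $b$ is univalent in $\mathbb D$ and smooth on $\overline{\mathbb D}$.

Suppose $h=b^{-1}$ extended analytically near $b(\zeta)$ for some $|\zeta|=1$. Then $h'(b(\zeta))\,b'(\zeta)=1$, and a local inverse of $h$ would continue $b$ across $\zeta$. This contradicts Hadamard's gap theorem. ∎

## 8. Proof of Theorem D

By rotations we may assume $\varepsilon\ge0$. Here $\psi^2-a\psi=\varepsilon u$, so
$$\psi(u)=\frac{a+\sqrt{a^2+4\varepsilon u}}2,\qquad\psi_j=(-1)^{j-1}\mathsf C_{j-1}\,a\,(\varepsilon/a^2)^j\quad(j\ge1).$$
Since $\mathsf C_{n+1}\le4\mathsf C_n$,
$$|\psi_{t+j}|\le|\psi_t|\,(4\varepsilon/a^2)^j.\tag{15}$$

**The case $t\ge2$.** If $|\psi_t|>1$, then $P_{1,t}$ fails by Theorem B(1).

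If $|\psi_t|\le\theta$, then $\varepsilon/a^2\le a^{-1/t}$. So $\psi_j\to0$ as $a\to0$ for each $j<t$, and $\|\Psi_t\|\le(1+\theta)/2$ for small $a$. By (15), the tail condition of Theorem B(2) holds once $4Ka^{1-1/t}L^2\le1$. Hence $P_{\infty,t}$ holds for small $a$.

**The case $t=1$: sufficiency.** Put $\tau=\varepsilon/a=\psi_1$. Let $K\ge1$ be the constant of Theorem B(2) for $\rho=1/2$. If $\tau\le1/(4KL)$, then (15) shows that Theorem B(2) applies for small $a$.

**The case $t=1$: failure.** If $\tau>1/2$, then $b$ is not univalent. So let $3/L\le\tau\le1/2$. We construct a matrix violating Theorem A.

Choose an integer $n>1/\tau$. Let $U_1$ be the cyclic shift on $\mathbb C^n$ and $f_1$ the first basis vector. Choose $g_1$ so that $U_1+f_1g_1^*$ is the companion matrix of $(z+\frac1{n\tau})^n$. Then
$$g_1^*f_1=-1/\tau,\qquad\|g_1\|\le e^{1/\tau}\le a^{-1/3}.$$
Choose $|\mu|=1$ with $\mu^{2n}\ne1$, and put $m=a^{-7/12}$. On $\mathbb C^{n+2}$ define
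$$U=U_1\oplus\mu\oplus(-\mu),\qquad f=(f_1,m,0),\qquad g=(g_1,0,m),\qquad T=U+fg^*,$$
with $f,g$ read as columns. Since $1+\tau g^*f=0$,
$$T+\tau T^2=U+\tau U^2+\tau\,(Ufg^*+fg^*U).$$
The only entry of $fg^*$ involving $m^2$ is in position $(n+1,n+2)$. Its contributions $\mu m^2$ and $-\mu m^2$ cancel. Therefore
$$\|b(T)\|=O(a\cdot m\,a^{-1/3})=O(a^{1/12}).$$
On the other hand $b_0=a(1+\tau z)$, so
$$\|b_0(T)\|\ge a\tau m^2=\tau a^{-1/6}.$$
For small $a$ we thus have $\|b(T)\|<1<\|b_0(T)\|$.

It remains to perturb $T$ into $\mathcal T_{1,1}$. For any $f,g$ we have $I-TT^*=-(hf^*+fh^*)$ with $h=Ug+\frac12\|g\|^2f$. This matrix has at most one eigenvalue of each sign.

Replace the zero entries displayed in $g$ and $f$ by $\bar x/m$ and $y/m$ respectively. The characteristic polynomial of $T$ becomes
$$\det(z-U)\left(\Delta_1(z)-\frac{x}{z-\mu}-\frac{y}{z+\mu}\right),\qquad\Delta_1(z)=\frac{(z+\frac1{n\tau})^n}{z^n-1}.$$
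At $x=y=0$ its roots are $-1/(n\tau)\in\mathbb D$ and the simple roots $\pm\mu$. To first order, the latter move by $x/\Delta_1(\mu)$ and $y/\Delta_1(-\mu)$. So there are arbitrarily small nonzero $x,y$ for which all roots lie in $\mathbb D$.

Now $f$ is cyclic for $U$, because $U$ has simple spectrum and $f$ has a nonzero component along each eigenvector. Hence $g^*\mapsto\det(z-U-fg^*)$ is an affine bijection onto the monic polynomials of degree $n+2$. A further small change of $g$ makes the eigenvalues distinct. Then $T\in\mathcal T_{1,1}$, and Theorem A shows that $P_{1,1}$ fails. ∎

**Optimality in Theorem B.** Take $\tau=3/L$. Then $\|\Psi_1\|\to0$ as $a\to0$, and (15) gives $|\psi_{1+j}|\le L^{-1}(aL/36)^{-j}$. Yet $P_{1,1}$ fails. So for $t=1$, Theorem B(2) is false with $K=1/36$.

## 9. Proof of Theorem E

The kernel corresponds to the row $B(z)=(az,\ a^{t+1}z^{t+2})$. Let $T\in\mathcal T_t$ with $q(T)\ge0$, so that the block row $X=B(T)$ is a contraction.

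Then $Y=aT$ is a contraction, and both $\nu_{t+1}(Y)$ and its spectral radius are at most $a$. By (6), $\|Y^{t+1}\|\le C_taL$. Hence
$$V:=(Q_\lambda B)(T)=\Bigl(aI,\ \sum_{n=0}^{t+1}(a\lambda)^{t+1-n}Y^n\Bigr)=o(1).$$
Here $o(1)$ refers to the norm as $a\to0$, uniformly in $T$ and $\lambda$.

With $\beta=B(\lambda)$, we have $TV=X-\beta\otimes I+\lambda V=X+o(1)$ and $J:=(I-\beta^*\beta)^{-1}\otimes I=I+o(1)$. By (2),
$$\begin{aligned}q_\lambda(T)&=I-XX^*+(1-|\lambda|^2)\bigl(TVJV^*T^*-VJV^*\bigr)\\&=|\lambda|^2(I-XX^*)+(1-|\lambda|^2)(I+o(1)).\end{aligned}$$
This is positive for small $a$, so Proposition 2 gives $P_{\infty,t}$.

Now write $k^0/k=1-1/k=\sum_{n\ge1}\gamma_n(z\bar w)^n$. Direct expansion gives $\gamma_{t+2}=-a^{2t+4}$. Consider the matrix of this kernel on the $t+2$ points $re^{2\pi ij/(t+2)}$. The sum of its entries is
$$(t+2)^2\sum_{l\ge1}\gamma_{l(t+2)}\,r^{2l(t+2)},$$
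which is negative for small $r$. By Lemma 3, $P_{1,t+1}$ fails. ∎
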